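\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\numberwithin{equation}{section}

\newcommand{\hd}{{\rm hd}}
\newcommand{\hL}{{\rm hL}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\sk}{{\rm sk}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\conc}{{}^\frown}

\title[Attainment of spread]{Cardinal arithmetic does not decide the
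attainment of spread in Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be a singular cardinal of uncountable cofinality $\kappa$.
Shelah showed that a Boolean algebra of spread $\lambda$ attains its spread
when $2^\kappa<\lambda$, and found counterexamples in which
$\lambda\le 2^{<\kappa}$. We settle, under the singular cardinal hypothesis,
the intermediate range $2^{<\kappa}<\lambda<2^\kappa$. There the hereditary
Lindel\"of degree is always attained. Attainment of the spread, and of the
hereditary density, is independent: it holds in one and fails in the other of
two models with the same cardinals, cofinalities and powers. No large
cardinals are used. In Easton's models, Shelah's bound is exact at every
singular cardinal of uncountable cofinality.
\end{abstract}
\maketitle

\section*{Annotated Content}

Throughout, $\lambda$ is a singular cardinal and $\kappa=\cf(\lambda)$.

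\begin{enumerate}
\item[\S1] {\em The hereditary Lindel\"of degree is attained}

\noindent We recall the problem and prove in ZFC that if
$\chi^{<\kappa}<\lambda$ for all $\chi<\lambda$, then every Boolean algebra
with $\hL=\lambda$ has a right-separated sequence of length $\lambda$. The
value of $2^\kappa$ plays no role.

\item[\S2] {\em Unattained spread from a Luzin set}

\noindent For $\kappa>\aleph_0$, a Luzin subset of ${}^\kappa\kappa$ of size
$\lambda$ yields an algebra in which the spread and $\hd$ equal $\lambda$ and
are not attained. This is compatible with GCH below $\kappa$.

\item[\S3] {\em A model in which the spread is attained}

\noindent Over a model of GCH we force $2^\kappa=\lambda^+$ so that every
Boolean algebra of spread $\lambda$ attains it.

\item[\S4] {\em Examples from cardinal arithmetic alone}

\noindent If $\sigma=\sigma^{<\sigma}$ is a successor, $\kappa=\sigma^+$ and
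$\lambda\le2^\sigma$, then all three invariants can be unattained at
$\lambda$. So under SCH the theorem of \S1 is sharp at these cofinalities.

\item[\S5] {\em Independence, and Easton's models}

\noindent We derive the main theorem, \ref{main}, and determine where
attainment fails in Easton's models. In particular, under CH and
$2^{\aleph_1}=\aleph_{\omega_1+1}$ it is undecidable whether singular spreads
are always attained. This corrects an assertion in \cite[4.5(1)]{Sh641}.
\end{enumerate}

\section{The hereditary Lindel\"of degree is attained}

Fix an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of regular
cardinals above $\kappa$ with limit $\lambda$. The length of a sequence $t$ is
$\lh(t)$, and $\Delta(f,g)$ is the first place where the sequences $f,g$
differ. SCH is the singular cardinal hypothesis. We use the conventions of
\cite{RoSh}.

\begin{definition}
A sequence $\langle a_\alpha:\alpha<\chi\rangle$ in a Boolean algebra $\bB$ is
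{\em ideal independent} ({\em left-separated}, {\em right-separated}) if no
term lies below a finite union of other (later, earlier) terms. The least
cardinal which is not the length of such a sequence is $s^+(\bB)$
(respectively $\hd^+(\bB)$, $\hL^+(\bB)$).
\end{definition}

Thus $s^+(\bB)\le\hd^+(\bB),\hL^+(\bB)$, and $s^+(\bB)=\lambda$ means that the
spread of $\bB$ is $\lambda$ and is not attained. The three kinds of sequences
correspond to discrete, left-separated and right-separated subsets of the
Stone space. If each term of a left-separated sequence is a finite union, then
one can select one part of each term and keep the sequence left-separated:
take a part outside the ideal generated by the later terms. The same holds for
right-separated sequences. We call this {\em shrinking} the sequence.

Whether these suprema are attained is the ``$\sup=\max$ problem'' of Hajnal
and Juh\'asz; see \cite[Ch.~4]{Ju} and \cite[p.~175]{Mo}. Consistent
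counterexamples among non-compact spaces go back to Roitman \cite{Ro} and Kunen
and Roitman \cite{KuRo}; see also \cite{JuSh} and the account in \cite{Sh666}.
For Boolean algebras we shall quote the following.

\begin{fact}\label{known}
\begin{enumerate}
\item If $\kappa=\aleph_0$ or $2^\kappa<\lambda$, then none of $s^+(\bB)$,
$\hd^+(\bB)$, $\hL^+(\bB)$ equals $\lambda$.
\item If $\hd^+(\bB)=\lambda$, then $s^+(\bB)=\lambda$.
\end{enumerate}
\end{fact}

In (1), countable cofinality is due to Hajnal and Juh\'asz
\cite[4.2, 4.3]{Ju}. The case $2^\kappa<\lambda$ is due to Shelah \cite{Sh233};
proofs for all three invariants are in Ros{\l}anowski and Shelah
\cite[\S1]{RoSh}. Part (2) follows from \v Sapirovski\u\i's inequality
$\hd(K)\le s(K)^+$ for compact $K$ \cite[7.17]{Ho}. On the other side, Shelah
\cite[\S4]{Sh641} obtained algebras with $s^+=\hd^+=\hL^+=\lambda$ from large
failures of GCH, and \cite{RoSh} obtains them by adding a Cohen subset to a
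cardinal below $\kappa$. In these examples $\lambda\le2^{<\kappa}$.

For the rest of this section we work under the next hypothesis. SCH gives
$\chi^\sigma\le2^\sigma\cdot\chi^+$ \cite[5.22]{Je}, so under SCH its second
half just says $2^{<\kappa}<\lambda$.

\begin{hypothesis}\label{hyp}
$\kappa>\aleph_0$, and $\chi^{<\kappa}<\lambda$ for every $\chi<\lambda$.
\end{hypothesis}

\begin{proposition}\label{cc}
Suppose that $\bB$ is a nontrivial $\kappa$-cc Boolean algebra and
$|\bB\restriction b|\ge\lambda$ for all $b\ne0$. Then $\bB$ has an ideal
independent subset of size $\lambda$.
\end{proposition}

\begin{proof}
A subalgebra $A$ is {\em regular} if its maximal antichains are maximal in
$\bB$. In that case each nonzero $b\in\bB$ has a {\em reduct} in $A$: a
nonzero $a\in A$ such that every nonzero element of $A$ below $a$ meets $b$.
Otherwise $A$ would have a maximal antichain of elements disjoint from $b$. An
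{\em elementary product} of a family is a finite intersection of members with
distinct indices, each possibly complemented.

\begin{claim}\label{split}
Let $\nu=\nu^{<\kappa}<\lambda$ be infinite, let $C$ be a subalgebra of size
at most $\nu$, and let $0\ne b\in C$. There are an increasing chain
$\langle A_\zeta:\zeta<\nu^+\rangle$ of subalgebras of size at most $\nu$,
with $A_0=C$ and with regular union $A$, a nonzero $b'\le b$ in $A$, an
unbounded $S\subseteq\nu^+$, and $y_\zeta\in A$ for $\zeta\in S$, such that
\begin{enumerate}
\item[$(*)$] if $\varepsilon<\nu^+$, $a\in A_\varepsilon$ and $a\cap b'\ne0$,
then $a\cap b'$ meets every elementary product of
$\langle y_\zeta:\zeta\in S\setminus\varepsilon\rangle$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Build a continuous chain so that an antichain of $A_\zeta$ which is not
maximal in $\bB$ is not maximal in $A_{\zeta+1}$. There are at most
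$\nu^{<\kappa}=\nu$ antichains to consider. By the $\kappa$-cc, $A$ will be
regular, and so will $A_\zeta$ whenever $\cf(\zeta)=\kappa$. At each such
$\zeta$ also put into $A_{\zeta+1}$ some $y_\zeta\le b$ which is not the
supremum in $\bB$ of an antichain of $A_\zeta$. It exists because
$|\bB\restriction b|>\nu$.

Consider the nonzero elements of $A_\zeta$ lying below $y_\zeta$ or below
$-y_\zeta$. They are not dense in $A_\zeta$, for a maximal antichain of them
would be maximal in $\bB$ and would exhibit $y_\zeta$ as such a supremum. So
there is a nonzero $c_\zeta\in A_\zeta$ such that every nonzero element of
$A_\zeta$ below $c_\zeta$ meets both $y_\zeta$ and $-y_\zeta$. Since
$c_\zeta-b$ misses $y_\zeta$, we have $c_\zeta\le b$. By Fodor's lemma
$c_\zeta$ has a constant value $b'$ on an unbounded set $S$. Now $(*)$ follows
by adding the factors one at a time, in increasing order of their indices.
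\end{proof}

Apply the claim with $\nu=\kappa^{<\kappa}$, $C=\{0,1\}$ and $b=1$, and keep
the notation $A_\zeta,A,b',S,y_\zeta$ for the result. For each $i<\kappa$
apply it again, to the cardinal $(\lambda_i+\nu^+)^{<\kappa}$, the subalgebra
$A$ and the element $b'$. This gives a nonzero $b_i\le b'$ and a family
$\langle x_{i,\alpha}:\alpha<\lambda_i\rangle$ whose elementary products meet
every nonzero element of the form $a\cap b_i$ with $a\in A$.

Let $a_i\in A$ be a reduct of $b_i$; necessarily $a_i\le b'$. As
$\kappa<\nu^+$, some $A_\varepsilon$ contains all the $a_i$. Pick distinct
$\zeta(i)\in S\setminus\varepsilon$ for $i<\kappa$. We show that
\[\langle y_{\zeta(i)}\cap x_{i,\alpha}: i<\kappa,\ \alpha<\lambda_i\rangle\]
is ideal independent. Fix $i,\alpha$ and finite sets
$u\subseteq\kappa\setminus\{i\}$, $v\subseteq\lambda_i\setminus\{\alpha\}$. By
$(*)$, the element $e=(a_i\cap y_{\zeta(i)})-\bigcup_{j\in u}y_{\zeta(j)}$ of
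$A$ is nonzero. It lies below $a_i$, so it meets $b_i$. Hence it meets
$x_{i,\alpha}-\bigcup_{\beta\in v}x_{i,\beta}$, as required.
\end{proof}

\begin{theorem}\label{hL}
Assume \ref{hyp} and let $\bB$ be a Boolean algebra.
\begin{enumerate}
\item $\hL^+(\bB)\ne\lambda$.
\item If $s^+(\bB)=\lambda$, then the Stone space of $\bB$ has a subspace $X$
of size $\lambda$ which is a union of $\kappa$ discrete sets and in which
every point has a clopen neighbourhood of size less than $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the Stone space. For $Y\subseteq K$, let $s(Y)$ and $\hL(Y)$ be
$\aleph_0$ plus the supremum of the sizes of the discrete, respectively
right-separated, subsets of $Y$. Let $\Phi$ be either function. It is
monotone, and
\[\Phi\Big(\bigcup_{j\in J}Y_j\Big)\le|J|+\sup_{j\in J}\Phi(Y_j)
\qquad(J\ne\emptyset).\]
Suppose that $\Phi^+(\bB)=\lambda$. Call a clopen set $b$ {\em small} if
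$\Phi(b)<\lambda$, and let $U$ be the union of the small clopen sets.

\begin{claim}
$\Phi(U)=\lambda$.
\end{claim}

\begin{proof}[Proof of the Claim]
If not, $F=K\setminus U$ is nonempty. A clopen set $b$ meeting $F$ is not
small, and $b\subseteq U\cup(b\cap F)$, so $\Phi(b\cap F)=\lambda$. Thus each
nonempty clopen subset of $F$ has $\Phi=\lambda$, and therefore has at least
$\lambda$ clopen subsets. Suppose $F$ had $\kappa$ disjoint nonempty clopen
subsets. We could choose in the $i$-th a discrete (right-separated) set of
size $\lambda_i$, and the union would be such a set of size $\lambda$. So the
clopen algebra of $F$ is $\kappa$-cc. By \ref{cc}, $F$ has a discrete subset
of size $\lambda$, a contradiction.
\end{proof}

\noindent(2)\quad Take $\Phi=s$, and let $X$ be the union of discrete subsets
of $U$ of sizes $\lambda_i$, $i<\kappa$. For small $b$ we have
$|b\cap X|\le\kappa\cdot s(b)<\lambda$.
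\medskip

\noindent(1)\quad Take $\Phi=\hL$. Suppose first that the values $\hL(b)$, for
$b$ small, are bounded below $\lambda$. Then fewer than $\lambda$ small sets
never cover $U$, so by recursion we obtain a right-separated sequence of
$\lambda$ small sets, a contradiction.

Otherwise, choose small sets $b_i$ for $i<\kappa$ with
$\hL(b_i)>\lambda_i+\sup_{j<i}\hL(b_j)$. Then $b_i\setminus\bigcup_{j<i}b_j$
contains a right-separated sequence of $\lambda_i$ points. The concatenation
of these sequences is right-separated of length $\lambda$, again a
contradiction.
\end{proof}

\begin{remark}
Claim \ref{split} is the pressing-down argument behind Shelah's theorem on
independent sets in algebras with a chain condition \cite{Sh92}. The point of
\ref{cc} is to use it twice, so that the $\kappa$ reducts $a_i$ are bounded in
the first chain.
\end{remark}

\section{Unattained spread from a Luzin set}

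We now show that \ref{hL}(1) has no analogue for $s$ or $\hd$. We write
$0^\delta$ for the zero sequence of length $\delta$.

\begin{definition}
Let $\sigma$ be regular.
\begin{enumerate}
\item A set $T\subseteq{}^{<\sigma}\sigma$ of size $\sigma$ is a {\em full
tree} if it is closed under initial segments and
$t\conc0^\delta\conc\langle\gamma\rangle\in T$ whenever $t\in T$ and
$\delta,\gamma<\sigma$.
\item A family of $n$-tuples of branches of $T$ is {\em dense above}
$\bar t\in T^n$ if each coordinatewise extension of $\bar t$ in $T^n$ is
extended by a member of the family.
\item A set $L\subseteq{}^\sigma\sigma$ is {\em $\sigma$-Luzin} if it consists
of branches of some full tree $T$ and, for $1\le n<\omega$, every family of
$\sigma^+$ pairwise disjoint injective $n$-tuples from $L$ is dense above some
member of $T^n$.
\end{enumerate}
\end{definition}

Mutually generic Cohen subsets of $\sigma$ form such a set; see \ref{cohen}.

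\begin{theorem}\label{luzin}
If $\kappa>\aleph_0$ and there is a $\kappa$-Luzin set of size $\lambda$, then
there is a Boolean algebra $\bB$ with $|\bB|=s^+(\bB)=\hd^+(\bB)=\lambda$.
\end{theorem}

The generators will come in $\kappa$ blocks. Each block is a lexicographic
chain up to error terms, and the error terms are cylinders over the other
blocks. Along one branch the errors are compatible, which keeps each block
ideal independent. Over a dense set of branches they are varied enough to fall
inside an element coming from much later blocks.

\begin{proof}
Let $L$ be the Luzin set and $T$ its tree. Fix disjoint sets
$L_\xi\subseteq L$ with $|L_\xi|=\lambda_\xi$ for $\xi<\kappa$.

A {\em state} is either the symbol $0$ or a pair $(q,F)$, where $q\in T$ and
$F\subseteq\lh(q)$ is finite. The state $(q,F)$ {\em uses} the nodes
$q\restriction j$ for $j\in F$. It {\em accepts} $h\in L$ if either
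$q\subset h$, or $j=\Delta(q,h)$ satisfies $j\notin F$ and $q(j)<h(j)$. The
state $0$ uses nothing and accepts nothing.

A {\em pattern} is a finite partial function from $\kappa$ to the states. List
the patterns as $\langle\varphi_\gamma:\gamma<\kappa\rangle$, with
$\varphi_0=\emptyset$. We define patterns $\psi_{\xi,t}$, for $\xi<\kappa$ and
$t\in T$, by recursion on $\lh(t)$. A partial function $\varphi$ from $\kappa$
to the states is {\em closed} if $\psi_{\eta,u}\subseteq\varphi$ whenever
$\varphi(\eta)$ uses $u$. We put $\psi_{\xi,t}=\varphi_\gamma$ if $t$ has a
last entry $\gamma$ and
\begin{enumerate}
\item[(a)] all nodes used by values of $\varphi_\gamma$ are shorter than $t$,
and $\varphi_\gamma$ is closed;
\item[(b)] $\xi\notin\Dom(\varphi_\gamma)$, and $\varphi_\gamma$ is $0$ on
$\Dom(\varphi_\gamma)\cap\xi$;
\item[(c)] $\varphi_\gamma$ is compatible with $\psi_{\xi,t\restriction j}$
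for each $j<\lh(t)$.
\end{enumerate}
In every other case $\psi_{\xi,t}=\emptyset$. So each $\psi_{\xi,t}$ is closed
and satisfies (b), and for fixed $\xi$ the patterns attached to comparable
nodes are compatible.

Let $P$ be the set of closed total functions $w$ on $\kappa$ with only
finitely many nonzero values. For a pattern $\varphi$ and for $h\in L_\xi$ put
\[[\varphi]=\{w\in P:\varphi\subseteq w\},\qquad
x_h=\{w\in P: w(\xi)\text{ accepts }h\}.\]
Let $\bB$ be the algebra of subsets of $P$ generated by the sets $x_h$.

\begin{claim}\label{error}
If $h,h'\in L_\xi$, $j=\Delta(h,h')$ and $h(j)<h'(j)$, then
$x_h\setminus x_{h'}\subseteq[\psi_{\xi,h\restriction j}]$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $t=h\restriction j$. Members of $P$ are closed, so it suffices to show
that a state $(q,F)$ which accepts $h$ and does not use $t$ accepts $h'$. If
$q\subseteq t$, or if $q$ is incomparable with $t$, the definition treats $h$
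and $h'$ alike. If $q$ properly extends $t$, then $j\notin F$ and
$q(j)\le h(j)<h'(j)$.
\end{proof}

\begin{claim}\label{block}
For each $\xi<\kappa$, the family $\langle x_h:h\in L_\xi\rangle$ is ideal
independent.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $h,h_1,\dots,h_m\in L_\xi$ be distinct. Put
$F=\{\Delta(h,h_l):1\le l\le m\}$, and let $q\in T$ be an initial segment of
$h$ with $F\subseteq\lh(q)$. The state $(q,F)$ accepts $h$ and none of the
$h_l$. By (b) and (c) there is a function $w$ with $w(\xi)=(q,F)$ which
extends $\psi_{\xi,q\restriction j}$ for all $j\in F$ and is $0$ elsewhere.
These patterns are closed, so $w\in P$. Thus
$w\in x_h\setminus(x_{h_1}\cup\dots\cup x_{h_m})$.
\end{proof}

So $|\bB|=\lambda\le s^+(\bB)$. Suppose, for a contradiction, that
$\langle a_\alpha:\alpha<\lambda\rangle$ is left-separated. After shrinking,
each $a_\alpha$ is an elementary product of generators.

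\begin{claim}\label{hit}
Let $i<\kappa$ and $\alpha_0<\lambda$. There are a bounded set
$W\subseteq\lambda\setminus\alpha_0$, a finite $r\subseteq\kappa$ and
$i'\in(i,\kappa)$ such that:
\begin{enumerate}
\item[(i)] for $\alpha\in W$, membership of $w\in P$ in $a_\alpha$ depends
only on $w\restriction r$;
\item[(ii)] if $\varphi$ is a closed pattern which is $0$ on
$\Dom(\varphi)\cap i$, and $\Dom(\varphi)$ misses $[i,i')$, then
$a_\alpha\setminus a_\beta\subseteq[\varphi]$ for some $\alpha<\beta$ in $W$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Apply the $\Delta$-system lemma to the generators occurring in $\lambda_i^+$
consecutive terms starting at $\alpha_0$, and uniformize. For $\lambda_i^+$
many $\alpha$ we get
\[a_\alpha=c\cap\bigcap_{k<n}x_{h_{\alpha,k}}^{e_k},\qquad
h_{\alpha,k}\in L_{\xi_k}.\]
Here $x^1=x$ and $x^0=P\setminus x$; the elementary product $c$ and
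$n,e_k,\xi_k$ do not depend on $\alpha$; and the tuples
$\bar h_\alpha=\langle h_{\alpha,k}:k<n\rangle$ are injective and pairwise
disjoint. The $a_\alpha$ are distinct, so $n\ge1$. Also
$|L_{\xi_k}|>\lambda_i$, so $\xi_k>i$. Let $W$ consist of the first $\kappa^+$
of these $\alpha$. A set $r$ as in (i) clearly exists.

Set aside those $\alpha\in W$ for which $\bar h_\alpha$ extends a member of
$T^n$ that is extended by at most $\kappa$ of the tuples indexed by $W$. At
most $\kappa$ indices are set aside. The remaining tuples are dense above some
$\bar t=\langle t_k:k<n\rangle$. Hence each extension of $\bar t$ in $T^n$ is
extended by $\bar h_\alpha$ for cofinally many $\alpha\in W$. Choose
$i'<\kappa$ above every $\xi_k$ and above the domain of every
$\psi_{\xi_k,t}$ with $t\subseteq t_k$.

Let $\varphi=\varphi_\gamma$ be as in (ii). Take $\delta<\kappa$ larger than
the lengths of the nodes used by its values, and put
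$u_k=t_k\conc0^\delta\conc\langle\gamma\rangle$. We check that
$\psi_{\xi_k,u_k}=\varphi$. Clause (a) holds by the choice of $\delta$, and
(b) holds because $\xi_k\in[i,i')$. For (c), let $t\subsetneq u_k$. If $t$ is
longer than $t_k$, then $\psi_{\xi_k,t}=\emptyset$. Otherwise the domains of
$\psi_{\xi_k,t}$ and $\varphi$ meet only below $i$, where both patterns are
$0$.

Finally choose $\alpha<\beta$ in $W$ such that, for all $k<n$,
\[u_k\conc\langle1-e_k\rangle\subset h_{\alpha,k}\qquad\text{and}\qquad
u_k\conc\langle e_k\rangle\subset h_{\beta,k}.\]
By \ref{error},
$x_{h_{\alpha,k}}^{e_k}\setminus x_{h_{\beta,k}}^{e_k}\subseteq[\varphi]$ for
each $k$, and so $a_\alpha\setminus a_\beta\subseteq[\varphi]$.
\end{proof}

Put $i_0=0$. For $m<\omega$ apply \ref{hit} to $i_m$, obtaining $W_m$ and
$i_{m+1}=i'$. Then apply it to $i_\omega=\sup_m i_m$, obtaining $W_\omega$ and
$r$. As $\kappa>\aleph_0$, we have $i_\omega<\kappa$, and we can arrange that
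$W_\omega$ lies above every $W_m$.

The zero pattern with domain $r\cap i_\omega$ is closed. By (ii) there are
$\gamma<\gamma'$ in $W_\omega$ such that all members of
$a_\gamma\setminus a_{\gamma'}$ vanish on $r\cap i_\omega$. By
left-separation this difference has a member $w$. Obtain $w'$ from $w$ by
changing all values below $i_\omega$ to $0$. If $w'(\xi)$ uses $t$, then
$\xi\ge i_\omega$ and $\psi_{\xi,t}\subseteq w$, so $\psi_{\xi,t}\subseteq w'$
by (b). Thus $w'\in P$. Since $w'\restriction r=w\restriction r$, we have
$w'\in a_\gamma$.

Let $\varphi$ be the restriction of $w'$ to the finite set
\[r\cup\bigcup\{\Dom(\psi_{\xi,t}):\xi<\kappa,\ w'(\xi)\text{ uses }t\}.\]
Then $\varphi$ is closed, it is $0$ on $\Dom(\varphi)\cap i_\omega$, and
$[\varphi]\subseteq a_\gamma$. Its domain misses $[i_m,i_{m+1})$ for some $m$.
By (ii) there are $\alpha<\beta$ in $W_m$ with
\[a_\alpha\subseteq a_\beta\cup[\varphi]\subseteq a_\beta\cup a_\gamma.\]
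As $\alpha<\beta<\gamma$, this contradicts left-separation.
\end{proof}

\section{A model in which the spread is attained}

The proof of \ref{known}(1) uses $2^\kappa<\lambda$ to make large sets
homogeneous for $\kappa$ clopen sets at once. Theorem \ref{hL}(2) lets us
replace this by two principles which are compatible with $2^\kappa>\lambda$.
The use of Hajnal's theorem and of differences of neighbourhoods below comes
from \cite{Sh233}; see \cite[\S1]{RoSh}.

\begin{definition}
\begin{enumerate}
\item $(\otimes_1)$ is the following statement. For each $\chi<\lambda$ there
is $\nu<\lambda$ such that, whenever $u_\alpha\subseteq\chi$ for $\alpha<\nu$,
there is $Z\in[\nu]^{\le\kappa}$ with
\[(\forall Q\in[\chi]^{<\kappa})(\exists\alpha\ne\beta\text{ in }Z)
(u_\alpha\cap Q=u_\beta\cap Q).\]
\item For a family
$\bar U=\langle U_{t,\zeta}:t\in{}^{<\kappa}\kappa,\ \zeta<\kappa\rangle$ of
subsets of $\lambda$, put $P_t=\bigcup_{j<\lh(t)}U_{t\restriction j,t(j)}$. We
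call $\bar U$ a {\em scheme} if, for every $t$, each $Q\in[P_t]^{<\kappa}$ is
disjoint from some $U_{t,\zeta}$.
\item $(\otimes_2)$ says that for every scheme there is $g\in{}^\kappa\kappa$
such that each element of $\lambda$ belongs to $U_{g\restriction i,g(i)}$ for
only boundedly many $i<\kappa$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{attain}
Assume \ref{hyp}, $(\otimes_1)$ and $(\otimes_2)$. Then no Boolean algebra has
$s^+(\bB)=\lambda$ or $\hd^+(\bB)=\lambda$.
\end{proposition}

\begin{proof}
By \ref{known}(2) it is enough to refute $s^+(\bB)=\lambda$. Assume it, take
$X$ from \ref{hL}(2), and identify its set of points with $\lambda$. The space
$X$ has no discrete subset of size $\lambda$.

For $\chi<\lambda$, call a point {\em $\chi$-large} if all its neighbourhoods
in $X$ have size at least $\chi$. Hajnal's free set theorem \cite{Ha} says
that if $|Y|>\chi\ge\aleph_0$ and $f:Y\to[Y]^{<\chi}$, then for some
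$Y'\subseteq Y$ of size $|Y|$ we have $y\notin f(y')$ for all distinct
$y,y'\in Y'$. Applied to small neighbourhoods, it shows that fewer than
$\lambda$ points fail to be $\chi$-large. Since $X$ is a union of $\kappa$
discrete sets, there are discrete sets of $\chi$-large points of every size
below $\lambda$.

By recursion on $\lh(t)$ we define a scheme of clopen subsets of $X$ with
\[|U_{t,\zeta}|<\lambda\qquad\text{and}\qquad
|U_{t,\zeta}\setminus P_t|\ge\lambda_{\lh(t)}.\]
When we reach $t$, the set $P_t$ is known and $|P_t|<\lambda$. Let
$\chi=\lambda_{\lh(t)}+|P_t|^+$, and let $\nu$ be given by $(\otimes_1)$.
Choose $\chi$-large points $y_\alpha$ and clopen sets $u_\alpha$ of size less
than $\lambda$, for $\alpha<\nu$, so that $y_\beta\in u_\alpha$ exactly when
$\alpha=\beta$. Let $Z$ be given by $(\otimes_1)$ for the subsets
$u_\alpha\cap P_t$ of $P_t$. List the sets $u_\alpha\setminus u_\beta$, for
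distinct $\alpha,\beta\in Z$, as $\langle U_{t,\zeta}:\zeta<\kappa\rangle$.
Each is a neighbourhood of a $\chi$-large point, and each
$Q\in[P_t]^{<\kappa}$ misses one of them. This completes the recursion.

Take $g$ from $(\otimes_2)$ and write $U_i=U_{g\restriction i,g(i)}$. Since
$\lambda_i$ is regular and above $\kappa$, there are a discrete set
$D_i\subseteq U_i\setminus\bigcup_{j<i}U_j$ of size $\lambda_i$ and an ordinal
$\beta_i<\kappa$ such that $D_i\cap U_j=\emptyset$ for all $j\ge\beta_i$.
Choose an unbounded $C\subseteq\kappa$ with $\beta_i\le j$ whenever $i<j$ are
in $C$. For distinct $i,j\in C$, the open set $U_i$ includes $D_i$ and misses
$D_j$. So $\bigcup_{i\in C}D_i$ is discrete of size $\lambda$, a
contradiction.
\end{proof}

\begin{theorem}\label{force}
Assume GCH and $\kappa>\aleph_0$. There is a ${<}\kappa$-closed,
$\kappa^+$-cc forcing of size $\lambda^+$ which forces $2^\kappa=\lambda^+$,
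$(\otimes_1)$ and $(\otimes_2)$. In the extension no Boolean algebra has
$s^+(\bB)=\lambda$ or $\hd^+(\bB)=\lambda$.
\end{theorem}

\begin{proof}
For a scheme $\bar U$, let $\bQ(\bar U)$ consist of the pairs $(t,Q)$ with
$t\in{}^{<\kappa}\kappa$ and $Q\in[P_t]^{<\kappa}$. The pair $(t',Q')$ extends
$(t,Q)$ if $t\subseteq t'$, $Q\subseteq Q'$ and
\[Q\cap U_{t'\restriction j,t'(j)}=\emptyset\qquad\text{for }
\lh(t)\le j<\lh(t').\]
A sequence of fewer than $\kappa$ successively stronger conditions is bounded
by its coordinatewise union. Two conditions $(t,Q)$ and $(t,Q')$ have the
common extension $(t,Q\cup Q')$. By the definition of a scheme, together with
closure, $t$ can be made arbitrarily long. Any point of $P_t$ can be added to
$Q$. Hence the union of the first coordinates of a generic filter is a
function $g$ as in $(\otimes_2)$.

Let $\bP$ be an iteration of such posets, of length $\lambda^+$, with supports
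of size less than $\kappa$, in the manner of Baumgartner \cite{Ba}. The
bookkeeping is specified below. The iteration is ${<}\kappa$-closed, so all
conditions of the iterands are objects of the ground model. Call $p\in\bP$
{\em determined} if, for each $\varepsilon$ in its support $\Dom(p)$,
$p(\varepsilon)$ is the canonical name of a pair
$(t_\varepsilon,Q_\varepsilon)$. Its {\em skeleton} is
$\sk(p)=\langle t_\varepsilon:\varepsilon\in\Dom(p)\rangle$.

\begin{claim}\label{skel}
The determined conditions are dense. Two determined conditions whose skeletons
agree on the common part of their supports are compatible.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $p_0$, use closure to find successive extensions $p_n$ such that
$p_{n+1}\restriction\varepsilon$ decides $p_n(\varepsilon)$ for all
$\varepsilon\in\Dom(p_n)$. Define $p(\varepsilon)$ as the coordinatewise union
of the decided values. By induction on $\varepsilon$,
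$p\restriction\varepsilon$ is a condition extending every
$p_n\restriction\varepsilon$. For the second assertion take the union of the
second coordinates at each common $\varepsilon$, and use the same induction.
\end{proof}

As $\kappa^{<\kappa}=\kappa$, the claim and the $\Delta$-system lemma give the
$\kappa^+$-cc. There are $\lambda^+$ determined conditions, and we identify
$\bP$ with this dense set. A scheme is coded by a subset of $\lambda$, so each
scheme of the final model lies in an intermediate model. It is a scheme there
too, since no sets of size less than $\kappa$ are added. There are only
$(\lambda^+)^\lambda=\lambda^+$ nice names to consider. So the usual
bookkeeping lets us force with every scheme at some stage, which gives
$(\otimes_2)$. We also use the scheme of empty sets cofinally often. It adds a
Cohen subset of $\kappa$, so $2^\kappa=\lambda^+$ in the extension.

\begin{claim}
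$\bP$ forces $(\otimes_1)$.
\end{claim}

\begin{proof}[Proof of the Claim]
We work in the ground model. We may assume that $\chi$ is a successor cardinal
above $\kappa$, so $\chi^{<\kappa}=\chi$. Put $\nu=\chi^{++}$, and let
$\dot u_\alpha$ ($\alpha<\nu$) be names for subsets of $\chi$. For
$J\in[\lambda^+]^{\le\chi}$ let
\[\tp(\alpha,J)=\{(Q,u,\sk(p)\restriction J): u\subseteq Q\in[\chi]^{<\kappa},\
p\in\bP,\ p\Vdash\dot u_\alpha\cap Q=u\}.\]
This set has size at most $\chi$. Take an elementary submodel $M$ of a large
$H(\theta)$ which has size $\chi^+$, is closed under $\chi$-sequences, and
contains $\bP$ and the sequence of names. Fix $\alpha^*\in\nu\setminus M$.

By recursion on $\zeta<\kappa$ we choose $\alpha_\zeta\in\nu\cap M$ and
increasing sets $J_\zeta\in[\lambda^+]^{\le\chi}\cap M$. Start with
$J_0=\emptyset$ and take unions at limits. Given $J_\zeta$, closure of $M$
gives $\tp(\alpha^*,J_\zeta)\in M$. By elementarity there is
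$\alpha_\zeta\in M$ with $\tp(\alpha_\zeta,J_\zeta)=\tp(\alpha^*,J_\zeta)$.
Inside $M$ choose a witnessing condition for each triple in
$\tp(\alpha_\zeta,J_\zeta)$. Add the supports of these conditions to $J_\zeta$
to form $J_{\zeta+1}$.

Put $Z=\{\alpha^*\}\cup\{\alpha_\zeta:\zeta<\kappa\}$. Every
$Q\in[\chi]^{<\kappa}$ of the extension is in the ground model. Given such a
$Q$, any condition has an extension $p$ which forces a value $u$ for
$\dot u_{\alpha^*}\cap Q$. Since $|\Dom(p)|<\kappa$, there is $\zeta$ with
$\Dom(p)\cap J_{\zeta+1}\subseteq J_\zeta$. The triple
$(Q,u,\sk(p)\restriction J_\zeta)$ belongs to $\tp(\alpha_\zeta,J_\zeta)$; let
$p'$ be its chosen witness. The supports of $p$ and $p'$ meet only inside
$J_\zeta$, where the skeletons agree. By \ref{skel} they have a common
extension, and it forces
$\dot u_{\alpha_\zeta}\cap Q=u=\dot u_{\alpha^*}\cap Q$. Since
$\alpha_\zeta\ne\alpha^*$, the set $Z$ is as required.
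\end{proof}

Hypothesis \ref{hyp} follows from GCH and is preserved by $\bP$. So
\ref{attain} applies in the extension.
\end{proof}

\section{Examples from cardinal arithmetic alone}

Here we turn to the range $\lambda\le2^{<\kappa}$, to see that \ref{hL}(1)
needs its hypothesis. As in \cite{Sh641}, $(\boxtimes_\lambda)$ says that some
Boolean algebra satisfies $|\bB|=s^+(\bB)=\hd^+(\bB)=\hL^+(\bB)=\lambda$.

\begin{definition}
For regular $\sigma<\kappa$, $(\circledast_{\sigma,\kappa})$ says that there
are distinct $g_\xi\in{}^\sigma\sigma$ ($\xi<\kappa$) and a function
$\ell:\sigma\to\sigma$ such that
\begin{enumerate}
\item[(a)] $T=\{g_\xi\restriction i:\xi<\kappa,\ i<\sigma\}$ has size
$\sigma$;
\item[(b)] for all $Y\in[\kappa]^\kappa$ and $v<\sigma$ there are distinct
$\xi,\eta\in Y$ with $\ell(\Delta(g_\xi,g_\eta))=v$.
\end{enumerate}
\end{definition}

The next construction is a relative of those in \cite[\S4]{Sh641} and in the
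last section of \cite{RoSh}.

\begin{proposition}\label{tree}
If $(\circledast_{\sigma,\kappa})$ holds and
$2^{<\sigma}<\lambda\le2^\sigma$, then $(\boxtimes_\lambda)$ holds.
\end{proposition}

\begin{proof}
Let $Z={}^\sigma\sigma\setminus\{g_\xi:\xi<\kappa\}$. For $t\in T$,
$u\subseteq\lh(t)$ and $E\subseteq\sigma$ put
\begin{gather*}
[t]=\{z\in Z:t\subset z\},\qquad
r_{t,u}=\{z\in Z\setminus[t]:\Delta(z,t)\in u\},\\
x_{\xi,E}=\{z\in Z:\ell(\Delta(z,g_\xi))\in E\}.
\end{gather*}
The sets $[t]$ and $r_{t,u}$ generate an algebra $R$ of size at most
$2^{<\sigma}$. Let $\mathcal E_\xi\subseteq\mathcal P(\sigma)$ be a free
subalgebra on $\lambda_\xi$ generators. Let $\bB$ be generated by $R$ and the
sets $x_{\xi,E}$ with $E\in\mathcal E_\xi$. Since $\ell$ is onto and
$2^\sigma>\kappa$, the map $E\mapsto x_{\xi,E}$ is an embedding. So
$|\bB|=\lambda\le s^+(\bB)$.

Each $b\in\bB$ is the union of a member of $R$ and finitely many sets
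$[g_\xi\restriction i]\cap x_{\xi,E}$ with $E\in\mathcal E_\xi$. To see this,
express $b$ by finitely many generators. Take $i$ above the lengths of the
nodes involved, so large that the $g_\xi\restriction i$ are distinct for the
$\xi$ involved. On $[g_\xi\restriction i]$ all these generators are constant,
except for those of the form $x_{\xi,E}$. Outside these cones each of them
agrees with a member of $R$.

Suppose that $\langle a_\alpha:\alpha<\lambda\rangle$ is left- or
right-separated. Shrinking it and dropping the terms in $R$, we may write
$a_\alpha=[t_\alpha]\cap x_{\xi_\alpha,E_\alpha}$ with $E_\alpha\ne\emptyset$.
Each $\xi$ occurs as $\xi_\alpha$ at most $\lambda_\xi$ times. Put
$\theta=(2^{<\sigma}+\kappa)^+$. By recursion choose sets
$W_j\subseteq\lambda$ ($j<\kappa$) of order type $\theta$, each above the
previous ones, so that $(\xi_\alpha,t_\alpha,\min E_\alpha)$ has a constant
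value $(\eta_j,t^j,v_j)$ on $W_j$ and the $\eta_j$ are distinct. By (a) we may
assume that $t^j=t$ and $v_j=v$ for all $j$.

By (b) there are $j\ne j'$ such that $\delta=\Delta(g_{\eta_j},g_{\eta_{j'}})$
satisfies $\ell(\delta)=v$. As $\theta>2^{<\sigma}$, there are
$\alpha\ne\beta$ in $W_j$ with
$\ell^{-1}[E_\alpha]\cap(\delta+1)=\ell^{-1}[E_\beta]\cap(\delta+1)$. Let
$\gamma\in W_{j'}$ and $z\in a_\alpha$. If $\Delta(z,g_{\eta_j})\le\delta$,
then $z\in a_\beta$. Otherwise $\Delta(z,g_{\eta_{j'}})=\delta$, and
$z\in a_\gamma$. So $a_\alpha\subseteq a_\beta\cup a_\gamma$. The conditions
on $j,j'$, and those on $\alpha,\beta$, are symmetric. Hence we can make
$\alpha$ either the least or the greatest of the three indices, a
contradiction.
\end{proof}

\begin{theorem}\label{colour}
If $\sigma$ is a successor cardinal and $\sigma^{<\sigma}=\sigma$, then
$(\circledast_{\sigma,\sigma^+})$ holds.
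\end{theorem}

\begin{proof}
We code sequences of length less than $\sigma$ by ordinals below $\sigma$. A
{\em system} is a sequence $f=\langle f_\xi:\xi<\sigma^+\rangle$ of distinct
members of ${}^\sigma\sigma$; write $\Delta_f(\xi,\zeta)=\Delta(f_\xi,f_\zeta)$.
Call $S\subseteq\sigma$ {\em $f$-null} if there are a system $f'$ and a map
$p:\sigma^+\to\sigma$ such that, for $\xi\ne\zeta$,
\[p(\xi)=p(\zeta)\ \text{ and }\ \Delta_f(\xi,\zeta)\in S\quad\Longrightarrow
\quad\Delta_{f'}(\xi,\zeta)<\Delta_f(\xi,\zeta).\]
The $f$-null sets form a $\sigma$-complete ideal. Indeed, fewer than $\sigma$
witnesses can be combined coordinatewise, and $\Delta$ for the combined system
is the minimum of the individual values. Each singleton $\{i\}$ is $f$-null:
take $p(\xi)=f_\xi(i)$.

For some $f$ this ideal is proper. Otherwise there are systems $f^n$ and maps
$p_n$ ($n<\omega$) such that $(f^{n+1},p_n)$ witnesses that $\sigma$ is
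$f^n$-null. As $\sigma^{\aleph_0}=\sigma$, some $\xi\ne\zeta$ have the same
value under every $p_n$. Then the ordinals $\Delta_{f^n}(\xi,\zeta)$ strictly
decrease, which is impossible.

Fix such an $f$. By Ulam's theorem, the successor cardinal $\sigma$ can be
partitioned into sets $S_v$ ($v<\sigma$) none of which is $f$-null. Let $\ell$
take the value $v$ on $S_v$. For $\eta<\sigma^+$ fix a surjection
$e_\eta:\sigma\to\eta+1$ with $e_\eta(0)=\eta$, and put
\[g_\eta(i)=\langle f_{e_\eta(k)}(i):k\le i\rangle.\]
The $g_\eta$ are distinct, and (a) holds because $\sigma^{<\sigma}=\sigma$.

Suppose that (b) fails for $Y$ and $v$. For each $\xi<\sigma^+$ choose
$\eta(\xi)\in Y$ and $k(\xi)<\sigma$ with $e_{\eta(\xi)}(k(\xi))=\xi$, and put
\[f'_\xi(i)=(f_\xi(i),g_{\eta(\xi)}(i)),\qquad
p(\xi)=(k(\xi),f_\xi\restriction k(\xi)).\]
Let $\xi\ne\zeta$, $p(\xi)=p(\zeta)$ and $\delta=\Delta_f(\xi,\zeta)\in S_v$.
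Then $\delta\ge k(\xi)=k(\zeta)$, so $g_{\eta(\xi)}(\delta)$ and
$g_{\eta(\zeta)}(\delta)$ differ in entry $k(\xi)$. Hence $\eta(\xi)$ and
$\eta(\zeta)$ are distinct members of $Y$ with
$\Delta(g_{\eta(\xi)},g_{\eta(\zeta)})\le\delta$. Equality is excluded by the
choice of $Y$ and $v$, so $\Delta_{f'}(\xi,\zeta)<\delta$. Thus $S_v$ is
$f$-null, a contradiction.
\end{proof}

From \ref{tree}, \ref{colour} and \ref{hL}(1) we get:

\begin{conclusion}\label{exact}
Assume $2^\rho=\rho^+$ and $\cf(\lambda)=\rho^{++}$. If
$\lambda\le2^{\rho^+}$, then $(\boxtimes_\lambda)$ holds. Under SCH the
converse holds as well.
\end{conclusion}

\begin{remark}
\begin{enumerate}
\item So when $2^\rho=\rho^+$, an example exists as soon as
$2^{\rho^+}\ge\aleph_\delta$ for $\delta=\rho^{++}$. The corresponding result
\cite[4.4(2)]{Sh641} makes no assumption on $2^\rho$, but needs
$\delta=(2^\rho)^{+\rho^{+4}}$.
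\item The descent in $\omega$ steps in \ref{colour} is modelled on Shelah's
club guessing arguments \cite{Shg}. Splitting a guessing ideal into positive
pieces is also familiar from that subject; see \cite{InRi}.
\end{enumerate}
\end{remark}

\section{Independence, and Easton's models}

We first record the standard source of Luzin sets. Let
${\rm Add}(\sigma,\theta)$ be the product of $\theta$ copies of the tree
${}^{<\sigma}\sigma$, with supports of size less than $\sigma$. It is
equivalent to the usual forcing for adding $\theta$ Cohen subsets of $\sigma$.

\begin{proposition}\label{cohen}
Suppose that $\sigma=\sigma^{<\sigma}<\theta$ and that
${\rm Add}(\sigma,\theta)\times\mathbb R$ is $\sigma^+$-cc. Then the generic
branches $h_\alpha$ ($\alpha<\theta$) form a $\sigma$-Luzin set in the
extension by this product, and in any further extension without new subsets of
$\sigma$.
\end{proposition}

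\begin{proof}
Let $T$ be the tree ${}^{<\sigma}\sigma$ of the ground model. Consider a
family of pairwise disjoint injective $n$-tuples which is dense above no
member of $T^n$. The set $D$ of members of $T^n$ extended by none of the
tuples is dense. It lies in the extension by the product. By the chain
condition it has a name involving only $\mathbb R$ and a set
$J\subseteq\theta$ of at most $\sigma$ coordinates. An injective tuple of
branches with indices outside $J$ is $T^n$-generic over a model containing
$D$, so it extends a member of $D$. Thus each tuple of the family has an index
in $J$, and the family has size at most $\sigma$.
\end{proof}

\begin{theorem}\label{main}
Assume GCH, and let $\lambda$ be any singular cardinal of uncountable
cofinality $\kappa$. There are cofinality preserving forcing extensions $V_0$
and $V_1$, with the same cardinal exponentiation, in which
$2^{<\kappa}=\kappa$ and $2^\kappa=\lambda^+$, such that:
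\begin{enumerate}
\item in $V_0$ some Boolean algebra has $s^+(\bB)=\hd^+(\bB)=\lambda$;
\item in $V_1$ no Boolean algebra has $s^+(\bB)=\lambda$ or
$\hd^+(\bB)=\lambda$;
\item in neither model does any Boolean algebra have $\hL^+(\bB)=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Obtain $V_0$ by ${\rm Add}(\kappa,\lambda^+)$ and $V_1$ by the forcing of
\ref{force}. Both forcings are ${<}\kappa$-closed, $\kappa^+$-cc and of size
$\lambda^+$, and both make $2^\kappa=\lambda^+$. Let $\nu\ge2$. By counting
names, in both models $\nu^\chi$ keeps its old value for $\chi<\kappa$, and is
the maximum of its old value and $\lambda^+$ for $\chi\ge\kappa$. Now (1)
follows from \ref{cohen} and \ref{luzin}, (2) from \ref{force}, and (3) from
\ref{hL}.
\end{proof}

\begin{conclusion}\label{CH}
If ZFC is consistent, then the statement ``every Boolean algebra whose spread
is singular attains it'' is independent of
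${\rm ZFC}+{\rm CH}+2^{\aleph_1}=\aleph_{\omega_1+1}$.
\end{conclusion}

\begin{proof}
Use \ref{main} with $\lambda=\aleph_{\omega_1}$. In $V_1$ all other singular
cardinals are covered by \ref{known}(1).
\end{proof}

By an {\em Easton model} we mean the extension of a model of GCH by Easton's
product for a prescribed continuum function on all regular cardinals
\cite[15.18]{Je}.

\begin{theorem}\label{easton}
In an Easton model the following hold for every singular $\lambda$, where
$\kappa=\cf(\lambda)$.
\begin{enumerate}
\item Some Boolean algebra has $s^+(\bB)=\lambda$ if and only if
$\kappa>\aleph_0$ and $\lambda<2^\kappa$. The same is true for $\hd^+$.
\item If $\lambda\le2^\sigma$ for some $\sigma<\kappa$, then
$(\boxtimes_\lambda)$ holds. If $2^{<\kappa}<\lambda$, then no Boolean algebra
has $\hL^+(\bB)=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the basic properties of Easton's forcing from \cite[Ch.~15]{Je}.
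Cofinalities are preserved and SCH holds in the extension. For regular
$\sigma$, the part of the product up to and including $\sigma$ is
$\sigma^+$-cc, and the rest adds no subsets of $\sigma$ over it. So by
\ref{cohen}, for every regular $\sigma$ there is a $\sigma$-Luzin set of size
$2^\sigma$.
\medskip

\noindent(1)\quad By K\"onig's theorem $2^\kappa\ne\lambda$. Apply \ref{known}
and \ref{luzin}.
\medskip

\noindent(2)\quad Let $\sigma<\kappa$ be least with $\lambda\le2^\sigma$. Then
$2^{<\sigma}<\lambda$, because $\cf(\lambda)>\sigma$. Moreover $\sigma$ is
regular, since otherwise SCH gives $2^\sigma\le(2^{<\sigma})^+$. Take distinct
members $g_\xi$ ($\xi<\kappa$) of a $\sigma$-Luzin set, and let $\ell$ take
each value unboundedly often. Any $\kappa$ of the $g_\xi$ are dense above some
node, so they split at all sufficiently high levels. Thus
$(\circledast_{\sigma,\kappa})$ holds, and \ref{tree} applies. The last
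assertion follows from SCH, \ref{hL}(1) and \ref{known}(1).
\end{proof}

\begin{discussion}
\begin{enumerate}
\item In \cite[4.3(2), 4.5(1)]{Sh641} it is asserted, with reference to
\cite{Sh233}, that an example requires $\lambda<2^\mu$ for some $\mu<\kappa$,
and that none exists if $2^\mu<\aleph_{\mu^+}$ for all $\mu$. The bound
attributed to \cite{Sh233} in \cite{RoSh} and \cite{Sh666} is only the one in
\ref{known}(1). For the spread, the stronger assertions fail in the model
$V_0$ with $\lambda=\aleph_{\omega_1}$, and by \ref{easton} the bound
$2^\kappa$ cannot be lowered. For $\hL$, and hence for $(\boxtimes_\lambda)$,
Theorem \ref{hL} shows that under SCH an example does require
$\lambda\le2^{<\kappa}$.
\item We have not classified the range $\lambda\le2^{<\kappa}$ in ZFC.
Conclusion \ref{exact} covers only certain cofinalities. Its proof needs
$\sigma^{\aleph_0}=\sigma$, so it says nothing about cardinals below the
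continuum, such as the one in the final problem of \cite{Sh641}.
\end{enumerate}
\end{discussion}

\begin{problem}
Does \ref{hL}(1) follow from $2^{<\kappa}<\lambda$ without SCH?
\end{problem}

\begin{problem}
Is it consistent that $\aleph_{\omega_2}\le2^{\aleph_0}$ and no Boolean
algebra has $s^+(\bB)=\aleph_{\omega_2}$?
\end{problem}

\end{document}
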